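\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{question}{Question}[section]
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand\cu{\underline{C}}
\newcommand\du{\underline{D}}
\newcommand\hw{{\underline{Hw}}}
\newcommand\z{\mathbb{Z}}
\newcommand\lan{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator\obj{Obj}
\DeclareMathOperator\co{Cone}
\numberwithin{equation}{subsection}

\begin{document}

\title{On lifting weights from Verdier quotients without Ore conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $w$ be a weight structure on a triangulated category $\cu$, and let $\du\subset\cu$ be strongly generated by the cones of a set $S$ of morphisms in the heart of $w$. Bondarko and Sosnilo proved that if $S$ satisfies the left Ore condition, then every object of $\cu$ that acquires non-negative weights in $\cu/\du$ is an extension of an object of non-negative weights by an object of $\du$. We give a short proof of this theorem, based on one split triangle and one octahedron. It also establishes the existence of the weight structure on $\cu/\du$, and it makes no use of the Ore condition. Thus both the left and the right weight lifting property hold for every $S$.
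\end{abstract}

\tableofcontents

\section{Introduction}

Consider a bounded complex $X$ of finitely generated free abelian groups whose homology in negative degrees is finite. It fits into a distinguished triangle $T\to X\to N\to T[1]$ of such complexes, where $T$ is rationally acyclic and $N$ lives in non-negative homological degrees. Bondarko and Sosnilo \cite{lift} found a general theorem behind this observation, and applied it to finite spectra and to motives.

Their setting is that of weight structures, which are due to Bondarko \cite{bws} and Pauksztello \cite{pau}. Let $\cu$ carry a weight structure $w$, let $S$ be a set of morphisms in its heart $\hw$, and let $\du$ be the triangulated subcategory strongly generated by their cones. It was shown in \cite[\S4.2]{loc} that $w$ induces a weight structure $w'$ on $\cu'=\cu/\du$. Write $L:\cu\to\cu'$ for the quotient functor. The problem studied in \cite{lift} is the following.

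\begin{question}\label{q}
Suppose that $L(X)\in\cu'_{w'\ge0}$. Is $X$ the middle term of a distinguished triangle $T\to X\to N\to T[1]$ with $T\in\obj\du$ and $N\in\cu_{w\ge0}$?
\end{question}

The main result of \cite{lift} (Theorem 3.3.1) says that the answer is positive if $S$ satisfies the {\it left Ore condition}: given $\hw$-morphisms $g\in S$ and $u$ with a common source, there are $\hw$-morphisms $s\in S$ and $f$ with $s\circ u=f\circ g$. The proof there is an induction on the lower weight bound of $X$. It relies on the existence of $w'$, on ``weak weight decompositions'' inside $\du$, on a factorization result from \cite{loc} with control of weights, and on two further lemmas that modify $X$ by means of Ore squares and a $3\times3$ diagram.

Theorem \ref{main} below answers Question \ref{q} positively for every $S$, and needs none of these ingredients. The idea is to show first that the objects admitting the desired triangle form an extension-closed class. One octahedron then shows that $X$ belongs to this class as soon as $X[2]$ does, whereas a sufficiently high shift of $X$ belongs to it trivially. We know of no earlier proof other than that of \cite{lift}, and of no earlier statement of the theorem for arbitrary $S$.

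Both of our lemmas have close predecessors. Lemma \ref{lext} is an instance of the standard fact that $P\star Q$ is extension-closed if $P$ and $Q$ are and $P\perp Q[1]$; see \cite[Proposition 2.1.1(2)]{pure}, and compare \cite[Proposition 2.1.3(1)]{loc} and \cite{jk}. Lemma \ref{lper} is a variant of the two-periodic resolution of a retract, a device familiar from the study of dense subcategories (cf. \cite{thom}). That resolution was used in \cite[Lemma 1.1.1 and Theorem 2.2.2]{kar} to extend weight structures to idempotent completions. From \cite{lift} we keep the first move, which is to factor a weight truncation morphism through $\du$, and the argument showing that $X$ is bounded below.

The paper is organized as follows. In \S\ref{sprel} we fix notation and state the standard facts that we use. The proof occupies \S\ref{smain}. In \S\ref{sapp} we deduce that two-sided weight bounds can be lifted as well.

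\section{Preliminaries}\label{sprel}

In \S\ref{snot} we discuss extensions and Verdier quotients. In \S\ref{sws} we recall weight structures and the weight lifting properties.

\subsection{Notation and two facts on Verdier quotients}\label{snot}

Throughout, $\cu$ is a triangulated category, and $E,F,B$ are classes of its objects. A single object is identified with the class consisting of it.

\begin{itemize}
\item $E\perp F$ means that all morphisms from elements of $E$ to elements of $F$ vanish.

\item $E\star F$ is the class of those $Y$ that occur in a distinguished triangle $X\to Y\to Z\to X[1]$ with $X\in E$ and $Z\in F$. Rotating this triangle, one also gets $Z\in Y\star X[1]$. The operation $\star$ commutes with shifts and is associative \cite[Lemme 1.3.10]{bbd}.

\item $E$ is {\it extension-closed} if $0\in E$ and $E\star E\subset E$. The {\it extension-closure} of a class is the least extension-closed class containing it.

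\item The subcategory $\lan B\ra$ {\it strongly generated} by $B$ is the least strictly full triangulated subcategory containing $B$. Its objects form the extension-closure of $\bigcup_{i\in\z}B[i]$; no retracts are added.
\end{itemize}

For a triangulated subcategory $\du\subset\cu$ we write $L:\cu\to\cu'=\cu/\du$ for the Verdier quotient functor. It is exact, is the identity on objects, and kills $\du$. The next statement is standard and does not require $\du$ to be closed under retracts; see \cite[\S2.1, in particular Lemma 2.1.26]{nee}.

\begin{pr}\label{pver}
1. Every morphism $L(X)\to L(Y)$ has the form $L(s)^{-1}\circ L(f)$, where $f:X\to Y'$, $s:Y\to Y'$, and $\co(s)\in\obj\du$.

2. $L(f)=0$ if and only if $f$ factors through an object of $\du$.
\end{pr}

\subsection{Weight structures and the lifting properties}\label{sws}

We use the homological convention, as in \cite{lift}.

\begin{defi}\label{dws}
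Let $\cu_{w\le0}$ and $\cu_{w\ge0}$ be classes of objects, and put $\cu_{w\le n}=\cu_{w\le0}[n]$ and $\cu_{w\ge n}=\cu_{w\ge0}[n]$. These classes form a {\it weight structure} $w$ if the following holds.

(i) Both of them are closed under retracts.

(ii) $\cu_{w\le-1}\subset\cu_{w\le0}$ and $\cu_{w\ge1}\subset\cu_{w\ge0}$.

(iii) $\cu_{w\le-1}\perp\cu_{w\ge0}$.

(iv) Every object $X$ fits into a distinguished triangle
\begin{equation}\label{ewd}
P\stackrel{i}{\to}X\to N\to P[1],\qquad P\in\cu_{w\le-1},\quad N\in\cu_{w\ge0}.
\end{equation}

We put $\cu_{[m,n]}=\cu_{w\ge m}\cap\cu_{w\le n}$. The {\it heart} $\hw$ is the full subcategory on $\cu_{[0,0]}$. An object is {\it bounded below} if it lies in some $\cu_{w\ge m}$.
\end{defi}

\begin{rema}\label{rws}
1. The axioms are self-dual: exchanging the two classes gives a weight structure on $\cu^{op}$.

2. We have $X\in\cu_{w\ge n}$ if and only if $\cu_{w\le n-1}\perp X$. Indeed, for $n=0$ this orthogonality forces $i=0$ in (\ref{ewd}), so that $X$ is a retract of $N$. Hence $\cu_{w\ge n}$ is extension-closed, and dually so is $\cu_{w\le n}$. In particular, cones of $\hw$-morphisms lie in $\cu_{[0,1]}$.
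\end{rema}

\begin{defi}[{\cite[Remark 2.3.2 and Definition 3.2.4]{lift}}]\label{dlift}
One says that $w$ {\it descends} to $\cu'=\cu/\du$ if the closures of $L(\cu_{w\le0})$ and $L(\cu_{w\ge0})$ under retracts form a weight structure $w'$ on $\cu'$.

The triple $(\cu,w,\du)$ has the {\it left weight lifting property} if $w$ descends and every $X$ with $L(X)\in\cu'_{w'\ge0}$ belongs to $\obj\du\star\cu_{w\ge0}$. The {\it right} weight lifting property is the left one for the opposite categories.
\end{defi}

\section{On weight lifting for arbitrary sets of morphisms}\label{smain}

In \S\ref{slem} we prove two lemmas on extensions; in \S\ref{sth} we deduce the theorem.

From now on $w$ is a weight structure on $\cu$, $B$ is any set of elements of $\cu_{[0,1]}$, and $\du=\lan B\ra$. Let $A$ be the extension-closure of $\bigcup_{i<0}B[i]$. By Remark \ref{rws}(2), all objects of $\du$ are bounded below and $A\subset\obj\du\cap\cu_{w\le0}$. We set
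$$E=A\star\cu_{w\ge0}.$$

\subsection{Two lemmas on extensions}\label{slem}

\begin{lem}\label{lext}
The class $E$ is extension-closed and contains $\cu_{w\ge0}$ and $\obj\du$.
\end{lem}
\begin{proof}
Since $A\perp\cu_{w\ge1}$, every distinguished triangle $N\to Z\to T\to N[1]$ with $N\in\cu_{w\ge0}$ and $T\in A$ splits. Thus $\cu_{w\ge0}\star A\subset A\star\cu_{w\ge0}$, and
$$E\star E=A\star\cu_{w\ge0}\star A\star\cu_{w\ge0}\subset A\star A\star\cu_{w\ge0}\star\cu_{w\ge0}=E.$$
Clearly $E$ contains $A$ and $\cu_{w\ge0}$. Each $B[i]$ lies in $A$ (if $i<0$) or in $\cu_{w\ge0}$ (if $i\ge0$); hence $E$ contains $\obj\du$.
\end{proof}

The second lemma does not involve weights.

\begin{lem}\label{lper}
Let $P\stackrel{i}{\to}X\to N\to P[1]$ be a distinguished triangle in which $i$ factors through an object $M$. Then
$$X\in M\star N\star M[1]\star N[1]\star X[2].$$
\end{lem}
\begin{proof}
Let $Q$ and $Y$ be cones of the two factors $P\to M$ and $M\to X$ of $i$. The octahedral axiom gives a distinguished triangle $Q\to N\to Y\to Q[1]$. Our four triangles yield
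$$X\in M\star Y,\quad Y\in N\star Q[1],\quad Q[1]\in M[1]\star P[2],\quad P[2]\in N[1]\star X[2].$$
Substitute each of these relations into the preceding one.
\end{proof}

\subsection{The main theorem}\label{sth}

\begin{theo}\label{main}
1. The weight structure $w$ descends to $\cu'=\cu/\du$.

2. If $L(X)\in\cu'_{w'\ge0}$, then there is a distinguished triangle $T\to X\to X_{\ge0}\to T[1]$ with $T\in A\subset\obj\du\cap\cu_{w\le0}$ and $X_{\ge0}\in\cu_{w\ge0}$.

3. For any set $S$ of $\hw$-morphisms, the triple $(\cu,w,\lan\co(S)\ra)$ has both the left and the right weight lifting property.
\end{theo}
\begin{proof}
1. Axioms (i), (ii) and (iv) for $w'$ are immediate, because $L$ is exact and surjective on objects. Orthogonality passes to retracts, so it remains to check that $L(P)\perp L(N)$ for $P\in\cu_{w\le-1}$ and $N\in\cu_{w\ge0}$.

Write a morphism $L(P)\to L(N)$ as $L(s)^{-1}\circ L(f)$, where $f:P\to N'$ and $s:N\to N'$ has its cone in $\du$. Then $N'\in N\star\obj\du\subset E$ by Lemma \ref{lext}. So there is a distinguished triangle $T\to N'\to N''\to T[1]$ with $T\in\obj\du$ and $N''\in\cu_{w\ge0}$. As $P\perp N''$, the morphism $f$ factors through $T$. Hence $L(f)=0$.

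2. We must show that $X\in E$. Choose a triangle (\ref{ewd}) for $X$. Orthogonality for $w'$ gives $L(i)=0$, so $i$ factors through some $M\in\obj\du$ by Proposition \ref{pver}(2).

Take $n\ge0$ with $M\in\cu_{w\ge-n}$, and let $W\in\cu_{w\le-n-1}$. Since $W\perp N$, any morphism $W\to X$ factors through $i$, and hence through $M$. It therefore vanishes. By Remark \ref{rws}(2) we get $X\in\cu_{w\ge-n}$, and so $X[2n]\in\cu_{w\ge0}\subset E$.

By Lemma \ref{lext}, the class $E$ is extension-closed and contains $M[j]$ and $N[j]$ for all $j\ge0$. Thus Lemma \ref{lper}, shifted by $[2k]$, gives
$$X[2k]\in E\star X[2k+2]\qquad\text{for all }k\ge0.$$
Consequently $X\in E\star X[2n]\subset E$.

3. For the left property, apply assertions 1 and 2 to $B=\co(S)$. For the right one, apply them to $\cu^{op}$ and the set $B[-1]\subset\cu_{[-1,0]}$. This set generates the same subcategory and lies in $(\cu^{op})_{[0,1]}$.
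\end{proof}

\begin{rema}
1. Assertion 3 contains \cite[Theorem 3.3.1]{lift}, and assertion 2 includes the additional bound $T\in\cu_{w\le0}$ obtained there. We have assumed neither that $w$ is bounded nor that any category is idempotent complete.

2. The proof also gives a criterion. Let $\du$ be {\it any} triangulated subcategory whose objects are bounded below. Then $(\cu,w,\du)$ has the left weight lifting property if and only if $\obj\du\star\cu_{w\ge0}$ is extension-closed. Indeed, if it is extension-closed, then the proofs of assertions 1 and 2 apply with this class in place of $E$. Conversely, the lifting property identifies this class with the preimage of the extension-closed class $\cu'_{w'\ge0}$.
\end{rema}

\section{Applications}\label{sapp}

In \S\ref{sint} we lift objects whose weights lie in a given interval. In \S\ref{sex} we show that the resulting statement is sharp.

\subsection{On lifting two-sided weight bounds}\label{sint}

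The following corollary extends \cite[Proposition 3.3.3]{lift} and is deduced in the same way. That proposition treats the heart of $w'$, assuming either that $B\subset\cu_{[0,0]}$ or that both Ore conditions hold.

\begin{coro}\label{cint}
For integers $m<n$, every element of $\cu'_{[m,n]}$ is isomorphic to the image of an element of $\cu_{[m,n]}$. If $B\subset\cu_{[0,0]}$, this is also true for $m=n$.
\end{coro}
\begin{proof}
After a shift we may assume that $m=0$. By the dual of Theorem \ref{main}(2), the given object is isomorphic to $L(X)$ for some $X\in\cu_{w\le n}$. Take the triangle $T\to X\to X_{\ge0}\to T[1]$ provided by Theorem \ref{main}(2). Then $L(X_{\ge0})\cong L(X)$ and $X_{\ge0}\in X\star A[1]$. Now $A[1]\subset\cu_{w\le1}$, and $A[1]\subset\cu_{w\le0}$ if $B\subset\cu_{[0,0]}$. In both of the cases considered we obtain $X_{\ge0}\in\cu_{[0,n]}$.
\end{proof}

\subsection{An example}\label{sex}

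\begin{rema}
For general $B$ the corollary fails when $m=n$. Let $R=\mathbb{R}[x,y,z]$ and $q=x^2+y^2+z^2$. Let $\cu$ be the bounded homotopy category of finitely generated projective $R$-modules, with the weight structure given by stupid truncations. By the Quillen--Suslin theorem its heart consists, up to isomorphism, of the free modules $R^k$. Take $B=\{\co(q:R\to R)\}$, and let $X$ be the cone of $v=(x,y,z)^t:R\to R^3$.

Since $v^tv=q$, the morphism $L(v)$ is split injective. So $L(X)$ is a retract of $L(R^3)$ and lies in the heart of $w'$. Base change to $R/(q-1)$ kills $\du$ and therefore factors through $L$. It sends $X$ to the module of polynomial tangent vector fields on the $2$-sphere, which is not free by the hairy ball theorem. Hence $L(X)$ is not isomorphic to any $L(R^k)$.
\end{rema}

\end{document}
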